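\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}.}

\title{A Short Proof of the Hydrodynamic Limit of the Symmetric Exclusion Process on Complete Riemannian Manifolds}
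\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junn\'e, Redig and Versendaal showed that the symmetric exclusion process on Poisson neighborhood graphs of a complete weighted manifold has the weighted heat equation as its quenched hydrodynamic limit. We give a short, self-contained proof. Convergence in path space comes from a Laplace transform in time, with no tightness argument, no study of limit points and no uniqueness hypothesis. The process is constructed by one first moment computation, in which the potential cancels along paths.
\end{abstract}

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the density of an interacting particle system. The basic example is the symmetric exclusion process (SEP), whose density on the lattice follows the heat equation on the diffusive scale. The textbook proof \cite[Chapter 4]{KL} shows that the empirical measures are tight in path space and that every limit point is an absolutely continuous weak solution. It then appeals to uniqueness for the equation.

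Van Ginkel and Redig \cite{GR} carried out this program on compact Riemannian manifolds. Junn\'e, Redig and Versendaal \cite{JRV} reached complete weighted manifolds, approximated by Poisson neighborhood graphs. More recently, Ishiwata, Kawabi and Tsunoda \cite{IKT} treated a different model, with killing, on graphs built from partitions of the manifold. They also use tightness, and they prove separately that bounded weak solutions are unique under stochastic completeness.

We reprove the main result of \cite{JRV}, Theorem 2.4 there, under the same hypotheses on the manifold, the kernel and the bandwidth. Each of the three parts of the original proof is replaced.

First, existence of the process is deduced in \cite{JRV} from Folz's volume growth criterion \cite{Folz}. This calls for an adapted graph metric, a comparison of graph balls with Riemannian balls, and two Borel--Cantelli arguments. We count the paths along which an occupation variable can travel. Along such a path the potential in the jump rates cancels the potential in the Poisson intensity, and the expected number of paths is bounded by an exponential series.

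Second, we use no compactness in path space. The difference between the empirical measure and the solution satisfies a linear equation up to a small error. By the exclusion rule, its pairing with a test function is asymptotically bounded by twice the $L^1$ norm of that function. So it suffices to control its Laplace transform on an $L^1$-dense set of test functions, and stochastic completeness supplies such a set. Aldous' criterion, Prokhorov's theorem and the proof of absolute continuity all drop out. Uniqueness, which is a hypothesis in \cite{JRV}, becomes a by-product.

Third, the graph generator at a given point is a linear statistic of the Poisson process, so one Chernoff bound controls it. We need neither a density estimator nor conditioning on the number of points.

The individual tools are classical. The graphical construction goes back to Harris \cite{Harris}; see Faggionato \cite{Fag2} for symmetric unbounded rates. Counting time-ordered paths is a familiar way to control it \cite{Penrose,Swart}. Our martingale estimate is the usual one, as in \cite{KL,JRV}. Passing from generators to evolutions by the Laplace transform is the idea of the Trotter--Kato theorem \cite[Chapter 1]{EK}, and Lemma \ref{lem:dense} is the known link between conservativeness and $L^1$ cores \cite{Davies,Grigoryan}. For exclusion processes, resolvents have served to prove tightness \cite{GJ}, and Nagy's representation \cite{Nagy} gives the limit at fixed times without a uniqueness theorem; see \cite{Fag1} for both methods. Section \ref{sec:walk} follows the standard splitting of a graph Laplacian into bias and fluctuation \cite{HAL,CGT}. Our contribution is the cancellation in Section \ref{sec:existence} and the direct route to path space in Section \ref{sec:abstract}. The lift to principal bundles in \cite[Section 6]{JRV} is a separate theorem, which we do not discuss.

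Section \ref{sec:main} contains the statement and Section \ref{sec:existence} the construction of the process. Section \ref{sec:abstract} proves a limit theorem for deterministic graphs, and Section \ref{sec:walk} checks its hypotheses for the random ones. A Taylor expansion is left to the appendix.

\section{Main result}\label{sec:main}

Let $M$ be a connected, complete Riemannian manifold of dimension $m$, with distance $d$. Let $U\in C^\infty(M)$ and $d\mu\coloneqq e^{-U}d\Vol$. Write $p_t(x,y)$ for the minimal heat kernel of $\Delta-\nabla U\cdot\nabla$ with respect to $\mu$. The standing assumptions are:
\begin{itemize}
\item[(A1)] $\Ric\ge(m-1)\kappa$ for some $\kappa\in\R$.
\item[(A2)] $e^{-U}$ is bounded, and $\int_M p_t(x,y)\,d\mu(y)=1$ for all $x\in M$ and $t>0$.
\end{itemize}
Fix bandwidths $h_N>0$ and a bounded measurable kernel $k:[0,\infty)\to[0,\infty)$ that vanishes outside $[0,1]$. We exclude the trivial case $k=0$ a.e., in which nothing moves.

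\begin{definition}[Random neighborhood graph]
The vertex set $V_N$ of $G_N$ is a Poisson point process on $M$ with intensity $N\mu$. Two distinct vertices form an edge if their distance is at most $h_N$. The edge $\{x,y\}$ has the diffusively rescaled rate
\begin{equation}\label{eq:rates}
c_N(x,y)\coloneqq\frac{1}{Nh_N^{m+2}}\,k\Big(\frac{d(x,y)}{h_N}\Big)\,e^{(U(x)+U(y))/2}.
\end{equation}
\end{definition}

The joint law of the graphs for different $N$ is arbitrary. Bounded sets contain finitely many vertices, so each $G_N$ is locally finite.

\begin{definition}[Symmetric exclusion process]
For $\eta\in\{0,1\}^{V_N}$, let $\eta^{x,y}$ be $\eta$ with its values at $x$ and $y$ swapped. The SEP $(\eta^N_t)_{t\ge0}$ on $G_N$ is the Markov process whose generator sends a local function $F$, that is, a function of finitely many coordinates, to
\begin{equation}\label{eq:generator}
\sum_{\{x,y\}}c_N(x,y)\big(F(\eta^{x,y})-F(\eta)\big).
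\end{equation}
\end{definition}

We use $\PP,\EE$ for the graphs, and $\E$ for the expectation over the initial configuration and the dynamics given the graphs. We write $\ip f\nu\coloneqq\int f\,d\nu$ and $\|f\|_1\coloneqq\int|f|\,d\mu$, and we set
\[
\pi^N_t\coloneqq\frac1N\sum_{x\in V_N}\eta^N_t(x)\delta_x,\qquad
\mu^N\coloneqq\frac1N\sum_{x\in V_N}\delta_x .
\]
Radon measures carry the vague topology. It is induced by a metric
\begin{equation}\label{eq:metric}
\sum_{j\ge1}2^{-j}\min\big\{1,|\ip{f_j}{\nu-\nu'}|\big\}
\end{equation}
for a suitable sequence $f_j\in C_c(M)$ \cite[Theorem A2.3]{Kallenberg}. The limiting operator is
\[
\cL\coloneqq C_k(\Delta-\nabla U\cdot\nabla),\qquad C_k\coloneqq\frac1{2m}\int_{\R^m}k(|v|)\,|v|^2\,dv .
\]
It is symmetric with respect to $\mu$, and its semigroup $P_t$ has kernel $p_{C_kt}$. A measurable function $\rho$ on $\R_+\times M$ is a \emph{weak solution} of $\partial_t\rho_t=\cL\rho_t$ with initial condition $\rho_0$ if
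\begin{equation}\label{eq:weak}
\ip\varphi{\rho_t\mu}=\ip\varphi{\rho_0\mu}+\int_0^t\ip{\cL\varphi}{\rho_s\mu}\,ds\qquad\text{for all }\varphi\in C_c^\infty(M),\ t\ge0 .
\end{equation}
For bounded $\rho_0$, the function $\rho_t=P_t\rho_0$ is a bounded weak solution. This follows from the symmetry of $P_t$ and Dynkin's formula $P_t\varphi-\varphi=\int_0^tP_s\cL\varphi\,ds$.

\begin{theorem}[Quenched hydrodynamic limit]\label{thm:main}
Assume \textup{(A1)}, \textup{(A2)}, $h_N\to0$ and $Nh_N^{m+2}/\log N\to\infty$. For almost every realization of $(G_N)_{N\ge1}$, the SEP on each $G_N$ exists for all times and has the following property. If the initial configurations satisfy
\begin{equation}\label{eq:I}\tag{I}
\ip f{\pi_0^N}\to\ip f{\rho_0\mu}\quad\text{in probability, for every }f\in C_c(M),
\end{equation}
then $0\le\rho_0\le1$ a.e., the function $\rho_t\coloneqq P_t\rho_0$ is the unique bounded weak solution of
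\[
\partial_t\rho_t=C_k(\Delta-\nabla U\cdot\nabla)\rho_t
\]
with initial condition $\rho_0$, and
\begin{equation}\label{eq:conclusion}
\lim_{N\to\infty}\E\sup_{t\le T}\big|\ip f{\pi^N_t-\rho_t\mu}\big|=0\qquad\text{for all }f\in C_c(M),\ T>0 .
\end{equation}
In particular, $(\pi_t^N)_{t\ge0}$ converges in probability to $(\rho_t\mu)_{t\ge0}$ in the Skorokhod topology.
\end{theorem}

\begin{remark}
\hfill
\begin{enumerate}
\item In the notation of \cite{JRV}, $c_N=N^{-1}h_N^{-2}W_N$. The factor $N^{-1}$ is not displayed in the statement there, but it is used in the proof of \cite[Theorem 5.3]{JRV}. It is needed, since without it the generator applied to a test function is of order $N$.
\item We require \eqref{eq:I} only for compactly supported $f$, which is weaker than requiring it for all $f$ vanishing at infinity. The conclusion refers to the vague topology, as in \cite[Section 4]{JRV}.
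\end{enumerate}
\end{remark}

\section{Existence of the SEP}\label{sec:existence}

Given $G_N$, attach to each edge an independent Poisson clock $\cN_{xy}$ of rate $c_N(x,y)$. Almost surely, no two clocks ring together, and the edges at any one vertex ring finitely often in bounded time. The \emph{trace} of $(x,t)$ starts from $x$ at time $t$, runs backward in time, and crosses each incident edge that rings. The \emph{stirring construction} defines $\eta_t^N(x)$ as the value of $\eta^N_0$ at the position of the trace at time $0$. We have to show that traces make finitely many jumps.

We use two standard facts. By the Bishop--Gromov inequality \cite[Theorem 11.19]{Lee}, (A1) implies that $v(r)\coloneqq\sup_x\Vol(\overline B(x,r))$ is finite for every $r$. The second fact is the following.

\begin{proposition}[{Mecke formula \cite[Theorem 4.4]{LP}}]
For $n\ge0$ and measurable $H\ge0$,
\[
\EE\sum_{\substack{x_0,\dots,x_n\in V_N\\ \text{distinct}}}H(x_0,\dots,x_n;V_N)
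=N^{n+1}\int_{M^{n+1}}\EE\,H\big(x_0,\dots,x_n;V_N\cup\{x_0,\dots,x_n\}\big)\,d\mu^{\otimes(n+1)}.
\]
\end{proposition}

\begin{theorem}[Quenched existence]\label{thm:existence}
Assume \textup{(A1)} and that $e^{-U}$ is bounded. For almost every $G_N$, the stirring construction is almost surely well defined for all times and all initial configurations. It yields a Feller process whose generator on local functions is \eqref{eq:generator}.
\end{theorem}

\begin{proof}
Fix $T>0$. A \emph{chain} of length $n\ge0$ consists of distinct vertices $x_0,\dots,x_n$ and times $T\ge t_1>\dots>t_n>0$ such that $\{x_{i-1},x_i\}$ rings at time $t_i$. Its edges are distinct, so their clocks are independent. Given the graph, the expected number of chains along $x_0,\dots,x_n$ is therefore $\frac{T^n}{n!}\prod_{i=1}^nc_N(x_{i-1},x_i)$.

Every interior vertex belongs to two of the edges. Hence, with $h=h_N$,
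\begin{equation}\label{eq:cancel}
N^n\prod_{i=1}^nc_N(x_{i-1},x_i)\prod_{i=0}^ne^{-U(x_i)}
=e^{-(U(x_0)+U(x_n))/2}\prod_{i=1}^nh^{-m-2}k\Big(\frac{d(x_{i-1},x_i)}h\Big).
\end{equation}
Apply the Mecke formula, and integrate \eqref{eq:cancel} over $x_n,\dots,x_1$ in that order. With $A\coloneqq h^{-m-2}\|k\|_\infty v(h)$, the expected number of chains starting in a compact set $K$ is at most
\[
N\|e^{-U}\|_\infty\Vol(K)\sum_{n\ge0}\frac{(AT)^n}{n!}<\infty .
\]
Taking countably many $K$ and $T$, we find that almost surely only finitely many chains start at any vertex, for every $T$.

Erasing loops shows that each vertex visited by the trace of $(x,t)$, $t\le T$, is the last vertex of a chain starting at $x$. So the trace stays in a finite set, and therefore jumps finitely often. The same count with increasing times shows that no particle escapes to infinity in finite time.

The resulting process is Markov because the clocks have independent stationary increments. It is Feller because, for fixed clocks, $\eta_t^N(x)$ is a coordinate of $\eta_0^N$. For local $F$, by construction,
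\begin{equation}\label{eq:sde}
F(\eta^N_t)-F(\eta^N_0)=\sum_{\{x,y\}}\int_0^t\Big(F\big((\eta^N_{s-})^{x,y}\big)-F(\eta^N_{s-})\Big)\,d\cN_{xy}(s),
\end{equation}
where only finitely many edges contribute. Taking expectations gives the generator \eqref{eq:generator}.
\end{proof}

\begin{remark}
The tail estimates in the proof of \cite[Theorem 3.5]{JRV} involve the supremum of the edge weights. This can be infinite under \textup{(A1)} and \textup{(A2)}, for instance when $U(x)=x_1^2$ on $\R^2$. Because of \eqref{eq:cancel}, we need no such bound.
\end{remark}

\section{Abstract hydrodynamic limit via the Laplace transform}\label{sec:abstract}

Stochastic completeness enters only through the next lemma.

\begin{lemma}\label{lem:dense}
There is a countable set $\cD\subset C_c^\infty(M)$ such that $\cD$ and all the sets $(\lambda-\cL)\cD$, $\lambda>0$, are dense in $L^1(\mu)$.
\end{lemma}

\begin{proof}
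Suppose that $u\in L^\infty(\mu)$ annihilates $(\lambda-\cL)C_c^\infty(M)$. Then $\cL u=\lambda u$ in the sense of distributions, and $u$ is smooth by elliptic regularity. Let $X$ be the diffusion generated by $\cL$, started at $x$. By (A2) its lifetime is infinite. By It\^o's formula, $e^{-\lambda t}u(X_t)$ is a bounded local martingale, hence a martingale. Thus $|u(x)|\le e^{-\lambda t}\|u\|_\infty$ for all $t$, and $u=0$. By the Hahn--Banach theorem, $(\lambda-\cL)C_c^\infty(M)$ is dense in $L^1(\mu)$.

Since $L^1(\mu)^2$ is separable, we can choose a countable $\cD$ for which the pairs $(\varphi,\cL\varphi)$, $\varphi\in\cD$, are dense among all such pairs with $\varphi\in C_c^\infty(M)$. This set has the required properties.
\end{proof}

For the rest of this section the graphs are deterministic. We assume that they are locally finite, have finitely many vertices in each compact set, and carry symmetric rates $c_N$ for which the stirring construction is well defined. The generator of a single random walk is
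\[
L_N\varphi(x)\coloneqq\sum_{y\in V_N}c_N(x,y)\big(\varphi(y)-\varphi(x)\big).
\]
Besides \eqref{eq:I}, we impose two conditions:
\begin{align}
&\mu^N\to\mu\quad\text{vaguely},\label{eq:II}\tag{II}\\
&\ip{|L_N\varphi-\cL\varphi|}{\mu^N}\to0\quad\text{for every }\varphi\in\cD.\label{eq:III}\tag{III}
\end{align}

\begin{theorem}[Abstract hydrodynamic limit]\label{thm:abstract}
Under \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}, we have $0\le\rho_0\le1$ a.e., the function $\rho_t=P_t\rho_0$ is the only bounded weak solution with initial condition $\rho_0$, and \eqref{eq:conclusion} holds.
\end{theorem}

\begin{proof}
The exclusion rule says that $0\le\pi_t^N\le\mu^N$. At $t=0$, together with \eqref{eq:I} and \eqref{eq:II}, this gives $0\le\rho_0\le1$ a.e. Hence $0\le\rho_t\le1$. The difference $Y_t^N\coloneqq\pi_t^N-\rho_t\mu$ thus obeys the deterministic bound
\begin{equation}\label{eq:dom}
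\sup_{t\ge0}|\ip f{Y^N_t}|\le\ip{|f|}{\mu^N+\mu}\xrightarrow[N\to\infty]{}2\|f\|_1,\qquad f\in C_c(M).
\end{equation}

\step{Step 1 (The approximate equation)}
Fix $\varphi\in\cD$. We claim that there are $\varepsilon_N\to0$ such that
\begin{equation}\label{eq:R}
R_t^N\coloneqq\ip\varphi{Y_t^N}-\int_0^t\ip{\cL\varphi}{Y_s^N}\,ds
\qquad\text{satisfies}\qquad
\E\sup_{s\le t}|R_s^N|\le\varepsilon_N(1+t)\quad\text{for all }t.
\end{equation}
A swap across $\{x,y\}$ changes $\ip\varphi{\pi^N}$ by $N^{-1}(\varphi(y)-\varphi(x))(\eta(x)-\eta(y))$. By the symmetry of the rates, every function $\eta$ on $V_N$ satisfies the duality relation
\begin{equation}\label{eq:duality}
\sum_{\{x,y\}}c_N(x,y)\big(\varphi(y)-\varphi(x)\big)\big(\eta(x)-\eta(y)\big)=\sum_x\eta(x)L_N\varphi(x).
\end{equation}
So \eqref{eq:sde} shows that
\[
Z_t^N\coloneqq\ip\varphi{\pi_t^N-\pi_0^N}-\int_0^t\ip{L_N\varphi}{\pi_s^N}\,ds
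\]
is a martingale, namely a finite sum of integrals against independent compensated clocks. Using \eqref{eq:duality} with $\eta=-\varphi$, and then \eqref{eq:II} and \eqref{eq:III}, we get
\[
\E(Z_t^N)^2\le\frac t{N^2}\sum_{\{x,y\}}c_N(x,y)\big(\varphi(y)-\varphi(x)\big)^2=-\frac tN\ip{\varphi L_N\varphi}{\mu^N}\le\frac{Ct}N,
\]
with $C$ independent of $N$ and $t$. Subtracting \eqref{eq:weak} from the definition of $Z^N_t$ gives
\[
R_t^N=\ip\varphi{Y_0^N}+Z_t^N+\int_0^t\ip{L_N\varphi-\cL\varphi}{\pi_s^N}\,ds .
\]
The first term tends to $0$ in mean, by \eqref{eq:I} and \eqref{eq:dom}. By Doob's inequality, $\E\sup_{s\le t}|Z^N_s|\le2\sqrt{Ct/N}$. The last term is at most $t\ip{|L_N\varphi-\cL\varphi|}{\mu^N}$ in absolute value. This proves \eqref{eq:R}.

\step{Step 2 (The Laplace transform)}
For $a\in L^1(\R_+)$ and $f\in C_c(M)$, put
\[
q(a,f)\coloneqq\limsup_{N\to\infty}\E\Big|\int_0^\infty a(t)\ip f{Y_t^N}\,dt\Big| .
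\]
This is a seminorm in each argument, and $q(a,f)\le2\|a\|_{L^1(\R_+)}\|f\|_1$ by \eqref{eq:dom}. When one argument is fixed, its zeros in the other therefore form a subspace that is closed for the $L^1$ norm.

Let $e_\lambda(t)\coloneqq e^{-\lambda t}$ with $\lambda>0$, and let $\varphi\in\cD$. By Fubini's theorem,
\[
\int_0^\infty e^{-\lambda t}\ip{(\lambda-\cL)\varphi}{Y_t^N}\,dt=\int_0^\infty\lambda e^{-\lambda t}R_t^N\,dt,
\]
so $q(e_\lambda,(\lambda-\cL)\varphi)=0$ by \eqref{eq:R}. Lemma \ref{lem:dense} now gives $q(e_\lambda,f)=0$ for every $f\in C_c(M)$. The functions $e_1,e_2,\dots$ span a dense subspace of $L^1(\R_+)$: after the substitution $s=e^{-t}$, this is the density of polynomials in $L^1(0,1)$. Hence $q$ vanishes identically.

\step{Step 3 (Uniformity in time)}
For $\varphi\in\cD$, let $J_t^N\coloneqq\int_0^t\ip{\cL\varphi}{Y_s^N}\,ds$. Since $q(\mathbf 1_{[0,t]},\cL\varphi)=0$, we have $\E|J_t^N|\to0$ for each $t$. By \eqref{eq:dom}, $J^N$ is Lipschitz in $t$ with a deterministic constant $C$ independent of $N$. So for every $n\ge1$,
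\[
\E\sup_{t\le T}|J_t^N|\le\sum_{j=1}^n\E|J^N_{jT/n}|+\frac{CT}n .
\]
Letting $N\to\infty$ and then $n\to\infty$ shows that the left side tends to $0$. As $\ip\varphi{Y_t^N}=R_t^N+J_t^N$, we obtain \eqref{eq:conclusion} for $\varphi$. For a general $f\in C_c(M)$, \eqref{eq:dom} then gives
\[
\limsup_{N\to\infty}\E\sup_{t\le T}|\ip f{Y_t^N}|\le2\inf_{\varphi\in\cD}\|f-\varphi\|_1=0 .
\]

Finally, we used only that $\rho$ is a bounded weak solution; a different bound merely changes the constant in \eqref{eq:dom}. So every bounded weak solution with initial condition $\rho_0$ is the limit of $\pi^N$, and there is only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:existence} and Theorem \ref{thm:walk} below, almost surely the SEP exists for all $N$, and \eqref{eq:II} and \eqref{eq:III} hold. This event does not depend on the initial data, and on it Theorem \ref{thm:abstract} applies. By \eqref{eq:conclusion}, the distance \eqref{eq:metric} between $\pi_t^N$ and $\rho_t\mu$ tends to $0$ in probability, uniformly on bounded time intervals. This implies convergence in the Skorokhod topology.
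\end{proof}

\section{Convergence of the random walk generators}\label{sec:walk}

It remains to verify \eqref{eq:II} and \eqref{eq:III} for the Poisson graphs. Both follow from the usual Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $g$ be measurable and compactly supported, with $|g|\le\delta$ and $N\int g^2\,d\mu\le\delta$. Then, for $0<\varepsilon\le1$,
\[
\PP\Big[\Big|\sum_{y\in V_N}g(y)-N\int g\,d\mu\Big|>\varepsilon\Big]\le2e^{-\varepsilon^2/(4\delta)} .
\]
\end{lemma}

\begin{proof}
Denote the centered sum by $S$. Campbell's formula \cite[Section 3.2]{Kingman} states that
\[
\EE e^{\theta S}=\exp\Big(N\int(e^{\theta g}-1-\theta g)\,d\mu\Big).
\]
Since $e^s-1-s\le s^2$ for $|s|\le1$, this is at most $e^{\theta^2\delta}$ when $|\theta|\le1/\delta$. Apply Markov's inequality with $\theta=\pm\varepsilon/(2\delta)$.
\end{proof}

\begin{theorem}\label{thm:walk}
If $h_N\to0$ and $Nh_N^{m+2}/\log N\to\infty$, then \eqref{eq:II} and \eqref{eq:III} hold almost surely.
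\end{theorem}

\begin{proof}
For $f\in C_c(M)$, Lemma \ref{lem:chernoff} applies to $g=f/N$ with $\delta=C/N$. By the Borel--Cantelli lemma, $\ip f{\mu^N}\to\ip f\mu$ almost surely. Taking the functions $f_j$ of \eqref{eq:metric} gives \eqref{eq:II}.

Now fix $\varphi\in\cD$, and let $K$ be the closed $1$-neighborhood of its support, which is compact. Take $N$ large, so that $h=h_N\le1$. Both $L_N\varphi$ and $\cL\varphi$ vanish outside $K$. For $x\in K$ we have
\[
L_N\varphi(x)=\sum_{y\in V_N}g_x(y),\qquad g_x(y)\coloneqq c_N(x,y)\big(\varphi(y)-\varphi(x)\big).
\]
Uniformly in $x\in K$, the function $g_x$ is $O(N^{-1}h^{-m-1})$ and vanishes outside $\overline B(x,h)$, a set of $\mu$-measure $O(h^m)$. So Lemma \ref{lem:chernoff} applies to $g_x$ with $\delta=C/(Nh^{m+2})$, where $C$ depends neither on $x$ nor on $N$. By Lemma \ref{lem:taylor}, $N\int g_x\,d\mu\to\cL\varphi(x)$ uniformly on $K$.

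Since $g_x(x)=0$, adding $x$ to $V_N$ does not change the sum. The Mecke formula with $n=0$ thus gives, for $0<\varepsilon\le1$ and large $N$,
\[
\EE\,\#\big\{x\in V_N:|L_N\varphi(x)-\cL\varphi(x)|>2\varepsilon\big\}\le2N\mu(K)\exp\Big(-\frac{\varepsilon^2Nh^{m+2}}{4C}\Big).
\]
The bandwidth condition makes this summable in $N$. By the Borel--Cantelli lemma, $\max_{V_N}|L_N\varphi-\cL\varphi|\to0$ almost surely. As $\mu^N(K)$ stays bounded by \eqref{eq:II}, and $\cD$ is countable, \eqref{eq:III} follows.
\end{proof}

\appendix
\section{A computational lemma}

\begin{lemma}\label{lem:taylor}
Let $\varphi\in C^\infty(M)$ and let $K\subset M$ be compact. As $h_N\to0$, uniformly in $x\in K$,
\[
N\int_Mc_N(x,y)\big(\varphi(y)-\varphi(x)\big)\,d\mu(y)=\cL\varphi(x)+O(h_N).
\]
\end{lemma}

\begin{proof}
Let $h=h_N$ be smaller than the injectivity radius at all points of $K$. In normal coordinates at $x$, the volume density is $j_x(v)=1+O(|v|^2)$. The left side equals $h^{-2}\int_{|v|\le1}k(|v|)\Phi_x(hv)\,dv$, where
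\begin{align*}
\Phi_x(v)&\coloneqq\big(\varphi(\exp_xv)-\varphi(x)\big)\,e^{(U(x)-U(\exp_xv))/2}\,j_x(v)\\
&=\nabla\varphi\cdot v+\tfrac12\Hess\,\varphi(v,v)-\tfrac12(\nabla U\cdot v)(\nabla\varphi\cdot v)+O(|v|^3).
\end{align*}
The derivatives are taken at $x$, and the error is uniform on $K$. By rotational symmetry, the linear term integrates to zero and $\int k(|v|)v_iv_j\,dv=2C_k\delta_{ij}$. The quadratic terms therefore contribute $C_k(\Delta\varphi-\nabla U\cdot\nabla\varphi)(x)$, and the remainder contributes $O(h)$.
\end{proof}

\end{document}
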